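# Convergence in Bilinear Fractional Recurrences:

Claude

*Autonomous unpublished manuscript*

## Lyapunov functions from symmetrized birational maps

## §0. Introduction

Fix nonnegative numbers $\alpha,\beta,\gamma,\delta$, not all zero, and nonnegative numbers $A,B,C,D$, not all zero. The subject of this paper is the recurrence

$$x_{n+1}=\frac{\alpha+\beta x_n+\gamma x_{n-1}+\delta x_nx_{n-1}}{A+Bx_n+Cx_{n-1}+Dx_nx_{n-1}}.\tag{0.1}$$

A *solution* will always mean a sequence generated by positive initial values. We write (0.1) as $x_{n+1}=f(x_{n-1},x_n)$. The function $f$ is linear fractional in each variable separately, so the map $(x,y)\mapsto(y,f(x,y))$ is birational whenever $f$ depends on $x$. The problem is to decide how solutions can behave as $n\to\infty$.

The case $\delta=D=0$ is the subject of the book [KL]. Ladas conjectured that all solutions of $x_{n+1}=(\alpha+x_n)/(A+x_{n-1})$ converge when $\alpha,A>0$. After a series of partial results (see [KoL, N]), this was proved by Merino [M]. Basu and Merino [BM] showed that if $\delta=D=0$ and $\alpha,\beta,\gamma,B,C>0$, then every solution tends to an equilibrium or to a solution of period two. Both proofs use computer algebra. See [LP] for a further case and [HZ] for an algorithmic approach.

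Less is known when the product $x_nx_{n-1}$ is present. Amleh, Camouzis and Ladas [ACL1, ACL2] studied the family

$$x_{n+1}=\frac{\alpha+\gamma x_{n-1}+\delta x_nx_{n-1}}{A+Cx_{n-1}+Dx_nx_{n-1}}\tag{0.2}$$

case by case, and in a number of cases they left the convergence of solutions as a conjecture. We will treat all of the recurrences (0.1) together. Our one assumption, which is in force for the rest of the paper, is

$$A+B+\gamma+\delta>0.\tag{0.3}$$

If (0.3) fails, the recurrence becomes $x_{n+1}x_{n-1}=(\alpha+\beta x_n)/(C+Dx_n)$, which has a first integral (see [QRT, GJKL]). It includes the Lyness recurrence $x_{n+1}x_{n-1}=1+x_n$ of period 5, so (0.3) cannot be dropped from the following result.

**Theorem 1.** *For every solution of (0.1), the limits $p=\lim x_{2n}$ and $q=\lim x_{2n+1}$ exist in $[0,\infty]$.*

In particular, no solution has minimal period greater than two. The coefficients restrict the limits as follows.

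**Theorem 2.** *Let $p$ and $q$ be as in Theorem 1.*

*(i) If $p\ne q$, then $\gamma\ge A+\beta$ and $B\ge C+\delta$. If, in addition, $p$ and $q$ are finite, then*
$$C(p+q)+Dpq=\gamma-A-\beta,\qquad \alpha+\beta(p+q)=(B-C-\delta)pq.\tag{0.4}$$

*(ii) If $p=q=0$, then $\alpha=0$ and $\beta+\gamma\le A$.*

*(iii) If $p=q=\infty$, then $D=0$ and $B+C\le\delta$.*

This settles the convergence question for (0.2).

**Theorem 3.** *If $\alpha+C+\delta>0$, then every bounded solution of (0.2) converges. If $C+\delta>0$ or $\gamma<A$, then every solution of (0.2) has a limit in $[0,\infty]$. In particular, for $c,c'>0$, every solution of each of the recurrences*
$$x_{n+1}=\frac{c}{1+x_nx_{n-1}},\qquad x_{n+1}=c+\frac1{x_nx_{n-1}},$$
$$x_{n+1}=\frac{c+x_{n-1}}{(1+c'x_n)x_{n-1}},\qquad x_{n+1}=cx_n+\frac1{x_{n-1}}\quad(c<1)$$
*converges to the unique positive equilibrium.*

These four recurrences come from [ACL1]. Individual members of the family (0.2) have been treated since that paper appeared (compare [DL]). What is new here is the result for the whole of (0.1), and thus for the whole of (0.2). The proof uses neither earlier convergence theorems nor a computer, so it also gives proofs by hand of the theorems of [M] and [BM].

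The idea of using the first integral of a nearby integrable recurrence is due to Merino [M]. He chose the Lyness recurrence with the same equilibrium. Its integral is not monotone along solutions, and this is where the computer is needed. We choose instead the recurrence obtained by adding (0.1), with denominators cleared, to its time reversal. This is a symmetric map of the type of [QRT]. Along a solution of (0.1), its integral changes by an explicit multiple of $(x_{n+1}-x_{n-1})^2$. Most of our work goes into controlling the sign of the multiplier.

In §1 we collect some identities. In §2 we treat solutions along which $f$ increases with its first variable. In §3 we show that any other solution either converges or is eventually confined to an interval on which $f$ is monotone in each variable, and in §4 we bound these solutions. The Lyapunov function is constructed in §5. We prove Theorem 1 in §6, and Theorems 2 and 3 in §7.

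## §1. Notation and Basic Identities

We write $f=U/V$, where
$$U(x,y)=\alpha+\beta y+\gamma x+\delta xy,\qquad V(x,y)=A+By+Cx+Dxy.$$
We set $g(t)=f(t,t)$ and
$$\Phi(x,y,z)=zV(x,y)-U(x,y).$$
For $x,y>0$, the sign of $\Phi(x,y,z)$ is the sign of $z-f(x,y)$. The asymmetry of $\Phi$ is measured by the functions
$$a(t)=A+\beta+(C+\delta)t,\qquad b(t)=A+\gamma+(B+\delta)t.$$
Both are nondecreasing and nonnegative on $(0,\infty)$, and (0.3) says that $b>0$ there. By inspection,
$$\Phi(x,y,z)-\Phi(x,z,y)=a(x)(z-y),\tag{1.1}$$
$$\Phi(x,y,z)-\Phi(z,y,x)=b(y)(z-x).\tag{1.2}$$
Combining these two, we obtain
$$\Phi(x,y,z)-\Phi(y,z,x)=a(x)(z-y)+b(z)(y-x).\tag{1.3}$$

The substitution $x_n\mapsto1/x_n$ will be called *inversion*. It takes (0.1) to a recurrence of the same form, with the exchanges
$$\alpha\leftrightarrow D,\qquad\beta\leftrightarrow C,\qquad\gamma\leftrightarrow B,\qquad\delta\leftrightarrow A.$$
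Inversion preserves (0.3) and the signs of the partial derivatives of $f$ at corresponding points. It replaces $a(t)$ and $b(t)$ by $ta(1/t)$ and $tb(1/t)$.

Next we define
$$\begin{aligned}
Q_1(t)&=(B+Dt)(\alpha+\gamma t)-(A+Ct)(\beta+\delta t),\\
Q_2(t)&=(C+Dt)(\alpha+\beta t)-(A+Bt)(\gamma+\delta t),\\
Q_3(t)&=(Ct-\gamma)(Bt-\beta)-(Dt-\delta)(At-\alpha).
\end{aligned}$$

**Lemma 1.1.** *For $x,y>0$ we have*
$$V^2f_x=-Q_2(y),\qquad V^2f_y=-Q_1(x),\qquad V^2Q_3(f(x,y))=Q_1(x)Q_2(y).$$

*Proof.* The first two formulas are the quotient rule. Since $\Phi$ is affine in each of $x$ and $y$, we have $\Phi_x\Phi_y=(Dz-\delta)\Phi+Q_3(z)$. At $z=f(x,y)$ we have $\Phi=0$, $\Phi_x=-Vf_x$ and $\Phi_y=-Vf_y$. This gives the third formula. ∎

Thus the sign of $f_x$ depends only on $y$, and the sign of $f_y$ depends only on $x$.

**Lemma 1.2.** *For $x,y>0$ we have*
$$-1<\frac{xf_x}{f}\le1,\qquad -1\le\frac{yf_y}{f}\le1.$$
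*If neither $Q_1$ nor $Q_2$ vanishes identically, and one of them has a positive zero, then all of these inequalities are strict.*

*Proof.* The quantity $xf_x/f=(\gamma+\delta y)x/U-(C+Dy)x/V$ is a difference of two numbers in $[0,1]$. It equals $-1$ only if $\gamma=\delta=A=B=0$, which is excluded by (0.3). It equals $1$ only if $f=xh(y)$ with $h$ linear fractional. In the same way $|yf_y/f|\le1$, with equality only if $f=y^{\pm1}h(x)$. In all of the cases of equality, each partial derivative of $f$ vanishes either identically or nowhere. ∎

We will measure distances in $(0,\infty)$ by $d(s,t)=|\log(s/t)|$. By Lemma 1.2, $f$ is nonexpanding in each variable for this distance.

## §2. The Monotone Case

We refer to the subsequences $(x_{2n})$ and $(x_{2n+1})$ as the two *strands* of a solution. The sign argument at the end of the following proof is that of Camouzis and Ladas [CL].

**Proposition 2.1.** *If $Q_2(x_n)\le0$ for all large $n$, then both strands are eventually monotone.*

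*Proof.* We may assume that $f(\cdot,x_n)$ is nondecreasing for every $n$. Write
$$U-xV=F_0(x)+yF_1(x),\tag{2.1}$$
$$F_0(x)=\alpha+(\gamma-A)x-Cx^2,\qquad F_1(x)=\beta+(\delta-B)x-Dx^2.$$
The functions $F_i(t)/t$ are nonincreasing on $(0,\infty)$. Set
$$u=\sup\{t>0:F_0(t)\ge0,\ F_1(t)\ge0\},\qquad v=\inf\{t>0:F_0(t)\le0,\ F_1(t)\le0\},$$
with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. For $t,y\in(0,\infty)$, we have $f(t,y)\ge t$ if $t\le u$, and $f(t,y)\le t$ if $t\ge v$.

It follows that $x_{n-1}\ge u$ implies $x_{n+1}\ge u$, and that $x_{n-1}\le v$ implies $x_{n+1}\le v$. A strand which stays below $u$ is nondecreasing, and a strand which stays above $v$ is nonincreasing. Any other strand eventually satisfies $u\le x_n\le v$. This proves the Proposition if $u\ge v$.

Suppose that $u<v$. On $(u,v)$ we have $F_0F_1<0$, so $F_1$ has a constant sign $\epsilon=\pm1$ there. For $t\in(u,v)$, the number $y=-F_0(t)/F_1(t)$ is positive, and $f_y(t,y)=F_1(t)/V$ by (2.1). By Lemma 1.1 and continuity, $\epsilon f_y(t,\cdot)\ge0$ for all $t\in[u,v]\cap(0,\infty)$.

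Put $e_n=\epsilon^n(x_{n+2}-x_n)$. We have
$$x_{n+3}-x_{n+1}=\big[f(x_{n+1},x_{n+2})-f(x_{n+1},x_n)\big]+\big[f(x_{n+1},x_n)-f(x_{n-1},x_n)\big].$$
So whenever $x_{n+1}\in[u,v]$, there are numbers $\lambda_n,\mu_n\ge0$ with
$$e_{n+1}=\lambda_ne_n+\mu_ne_{n-1}.\tag{2.2}$$

Suppose that both strands eventually lie in $[u,v]$, so that (2.2) holds for all large $n$. If two consecutive $e_n$ in this range are both $\ge0$ or both $\le0$, then so are all later ones. Otherwise the signs of the $e_n$ alternate. In either case both strands are eventually monotone.

Suppose that only one strand eventually lies in $[u,v]$, say the odd one. Then the even strand is monotone, say with $e_n\ge0$ for even $n$. By (2.2), either $e_n<0$ for all large odd $n$, or $e_n\ge0$ for all large odd $n$. So the odd strand is eventually monotone too. ∎

## §3. Critical Lines

If $Q_2(y^*)=0$, then $f$ is constant on the line $y=y^*$. If $Q_1(x^*)=0$, then $f$ is constant on the line $x=x^*$. These are the only lines across which the monotonicity of $f$ can change. In this section we show that they cause no difficulty for large $n$.

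**Proposition 3.1.** *Every solution has at least one of the following properties.*

*(i) It converges.*

*(ii) $Q_2(x_n)\le0$ for all large $n$.*

*(iii) $Q_2\not\equiv0$, and there is an interval $I$, closed in $(0,\infty)$, which contains $x_n$ for all large $n$, and on which $Q_2\ge0$ and $Q_1\ne0$.*

For the proof we need a lemma.

**Lemma 3.2.** *Let $J\subset(0,\infty)$ be a compact interval. Suppose that for all $x,y>0$ we have either $f(x,y)\in J$ or*
$$d(f(x,y),J)<\max\{d(x,J),d(y,J)\}.$$
*Then every solution stays in a compact subset of $(0,\infty)$, and its accumulation points lie in $f(J\times J)\subset J$.*

*Proof.* The numbers $\rho_n=\max\{d(x_n,J),d(x_{n+1},J)\}$ are nonincreasing, with some limit $\rho$. This gives the compactness. An accumulation point of the pairs $(x_n,x_{n+1})$ generates a solution for which $\rho_n=\rho$ for all $n$. But the hypothesis shows that $\rho_{n+2}<\rho_n$ whenever $\rho_n>0$. Thus $\rho=0$, and the Lemma follows from the continuity of $f$. ∎

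We will apply this when $J$ has endpoints $w^*$ and $z^*$. The reflection $s\mapsto z^*w^*/s$ is then an isometry which preserves $J$. Let us say that $z$ is a *contracted reflection* of $s$ if $z=z^*$, or if $z$ lies strictly between $z^*$ and $z^*w^*/s$. In this case:

$$\text{either } z\in J\text{ or }d(z,J)<d(s,J);\qquad\text{and if }s\in J\text{ and }w^*\ne z^*,\text{ then }z\ne w^*.\tag{3.1}$$

*Proof of Proposition 3.1.* If $Q_2\le0$ on $(0,\infty)$, then (ii) holds, so we assume that $Q_2$ takes a positive value. If $Q_1\equiv0$, then $f$ is a decreasing function of $x$ alone. It has a fixed point $e>0$, and $-1<xf_x/f<0$. Lemma 3.2 with $J=\{e\}$ then gives (i). So we also assume that $Q_1\not\equiv0$.

We say that a solution *settles at* $t$ if $x_n\ge t$ for all large $n$, or $x_n\le t$ for all large $n$. We say that it *avoids* $t$ if $\liminf x_n>t$ or $\limsup x_n<t$. Suppose that a solution settles at every positive zero of $Q_2$ and avoids every positive zero of $Q_1$. Then it satisfies (ii) or (iii), where we take $I$ to be the closed convex hull in $(0,\infty)$ of a tail of the solution. If there are no positive zeros, we are done. There are three other cases.

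*Case 1: $Q_2$ has positive zeros, and $Q_1$ has none.* Let $y^*$ be a positive zero of $Q_2$, and let $z^*$ be the constant value of $f(\cdot,y^*)$.

Suppose that $f_y>0$. If $z^*\ge y^*$, then $x_n\ge y^*$ implies $x_{n+1}\ge y^*$. If $z^*\le y^*$, then $x_n\le y^*$ implies $x_{n+1}\le y^*$. So the solution settles at $y^*$.

Suppose that $f_y<0$, and put $w^*=y^*$. By the strict form of Lemma 1.2, $f(x,y)$ is a contracted reflection of $y$. By (3.1) and Lemma 3.2, the solution converges if $y^*=z^*$, and it avoids $y^*$ otherwise.

*Case 2: $Q_1$ has positive zeros, and $Q_2$ has none.* Here $f_x<0$ everywhere. Let $w^*=x^*$ be a positive zero of $Q_1$, and let $z^*=f(x^*,\cdot)$. Then $f(x,y)$ is a contracted reflection of $x$. As before, the solution converges or avoids $x^*$.

*Case 3: $Q_1(x^*)=Q_2(y^*)=0$ for some $x^*,y^*>0$.* Put $z^*=f(x^*,y^*)$. The polynomial $U-z^*V$ vanishes on both of the lines $x=x^*$ and $y=y^*$, so
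$$f(x,y)-z^*=\frac{c\,(x-x^*)(y-y^*)}{V(x,y)}\tag{3.2}$$
with $c\ne0$. Differentiating, we find
$$Q_2(y)=-c(y-y^*)V(x^*,y),\qquad Q_1(x)=-c(x-x^*)V(x,y^*).$$
Thus there are no other positive zeros. Inversion changes the sign of $c$, so we may assume that $c>0$. (The convergent solutions found below have limits in $(0,\infty)$, so inversion does not affect the conclusion.) Let $w^*=\min\{x^*,y^*\}$ and $w^{**}=\max\{x^*,y^*\}$.

Suppose first that $z^*>w^{**}$. If $f(x,y)<z^*$, then $x<x^*$ or $y<y^*$. Lemma 1.2 gives $f(x,y)\ge z^*x/x^*$ or $f(x,y)\ge z^*y/y^*$, respectively. So for all $x,y>0$,
$$f(x,y)\ge\min\Big\{z^*,\ \frac{z^*}{w^{**}}\min\{x,y\}\Big\}.$$
It follows that $x_n\ge z^*>y^*$ for large $n$, and (ii) holds.

Now suppose that $z^*\le w^{**}$. Let $J\subset(0,w^{**}]$ be the interval with endpoints $w^*$ and $z^*$. We rename $x$ and $y$ as $s$ and $t$, in the order for which the numerator in (3.2) is $c(s-w^*)(t-w^{**})$. We apply the strict form of Lemma 1.2. If $t\le w^{**}$, then $f(x,y)$ is a contracted reflection of $s$. If $t>w^{**}$, then
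$$d(f(x,y),z^*)<d(t,w^{**})\le d(t,J).$$
So Lemma 3.2 applies. If $w^*=z^*$, the solution converges. Otherwise its accumulation points lie in $J$, and by (3.1) it avoids $w^*$.

If $z^*<w^{**}$, then either $w^{**}=w^*$ or $w^{**}\notin J$, so the solution also avoids $w^{**}$. There remains the possibility $w^*<z^*=w^{**}$, in which $x_n>w^*$ for large $n$. If $w^*=y^*$, then (ii) holds. If $w^*=x^*$, then $z^*=y^*$, and by (3.2) the sign of $x_{n+1}-y^*$ is that of $x_n-y^*$ for large $n$. So the solution settles at $y^*$. ∎

## §4. Boundedness

In this section $(x_n)$ is a solution with property (iii) of Proposition 3.1. After discarding finitely many terms, we assume that all of the $x_n$ lie in $I$.

**Lemma 4.1.** *If $x,y,z,w$ are consecutive terms and $y\ge z$, then $w\le\max\{x,y\}$.*

*Proof.* Let $x'=\max\{x,y\}$. Since $f(x',y)\le f(x,y)=z$, we have $\Phi(x',y,z)\ge0$. By (1.3),
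$$\Phi(y,z,x')=\Phi(x',y,z)+a(x')(y-z)+b(z)(x'-y)\ge0.$$
Thus $w=f(y,z)\le x'$. ∎

**Proposition 4.2.** *Either $(x_n)$ is eventually monotone, or it stays in a compact subset of $(0,\infty)$.*

*Proof.* Assume that $(x_n)$ is not eventually monotone. By (0.3) and inversion we may assume that $A+B>0$. Then $f(0,t)=(\alpha+\beta t)/(A+Bt)$ is finite for $t>0$. We consider the two possible signs of $Q_1$.

*Case 1: $Q_1<0$ on $I$.* Here $f$ increases with $y$. Let $m_0=\inf x_n$. We will show that the sequence is bounded above, using only the hypothesis that $A+B>0$ or $m_0>0$. The inverted sequence then has positive infimum, so the same statement shows that it too is bounded above.

Suppose that the sequence is unbounded, so that $I$ contains all large numbers. If $t\in I$ and $x_n\le t$, then
$$x_{n+1}\le f(x_{n-1},t)\le f(m_0,t)<\infty.$$
So if $x_n\to\infty$ along a subsequence, then $x_{n-1}\to\infty$ and $x_{n-2}\to\infty$ along it as well. Since the sequence is not eventually increasing, there is such a subsequence with $x_{n-1}<x_n$ and $x_{n+1}\le x_n$. For these $n$,
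$$g(x_n)\le f(x_{n-1},x_n)=x_{n+1}\le x_n.$$
Since $g$ is rational, it follows that $g(t)\le t$ for all large $t$.

Now take a large $n$ in the subsequence. If $x_{n-2}\ge x_{n-1}$, then $x_n\le g(x_{n-1})\le x_{n-1}$. If $x_{n-2}<x_{n-1}$, then Lemma 1.2 gives $x_n\le(x_{n-1}/x_{n-2})\,g(x_{n-2})\le x_{n-1}$. Both contradict $x_{n-1}<x_n$.

*Case 2: $Q_1>0$ on $I$.* Here $f$ is nonincreasing in both variables on $I\times I$. If $t\in I$ is an upper bound for the sequence, then $g(t)$ is eventually a lower bound, and vice versa. So if the conclusion fails, then $\inf x_n=0$, $\sup x_n=\infty$, and $I=(0,\infty)$.

If $x_n\ge t$, then $x_{n+1}\le f(0,t)$. Thus the predecessors of terms which tend to $\infty$ must tend to $0$. Let $v,x,y,z,w$ be five consecutive terms, where $w$ runs through the terms which exceed all earlier ones. Then $w\to\infty$, so $z\to0$. By Lemma 4.1 we have $y<z$, so $y\to0$. Since $z\ge g(\max\{x,y\})$, we have $x\to\infty$, and so $v\to0$.

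The recurrence gives the inequalities
$$\beta x\le yV(v,x),\qquad\gamma x\le zV(x,y),\qquad Aw\le U(y,z).$$
In the limit these force $\beta=\gamma=A=0$. Hence $B>0$. Since $Q_2(t)=\alpha(C+Dt)-B\delta t^2$ is nonnegative for all $t>0$, we also have $\delta=0$. Thus $U=\alpha>0$, and
$$\frac\alpha y=Bx+Cv+Dvx,\qquad\frac\alpha z=By+Cx+Dxy,\qquad\frac\alpha w=Bz+Cy+Dyz.$$
The first equation gives $xy\to\alpha/B$. Since $z\to0$, the second gives $C>0$ and $xz\to\alpha/C$. The third then gives
$$\liminf\frac xw\ge\frac BC+\frac CB\ge2.$$
This contradicts $w>x$. ∎

## §5. The Symmetrized Recurrence

Let us set
$$S(x,y,z)=\Phi(x,y,z)+\Phi(z,y,x)=\tau\,xz+s\,(x+z)-r,$$
where
$$\tau=2(C+Dy),\qquad s=A-\gamma+(B-\delta)y,\qquad r=2(\alpha+\beta y).$$
The equation $S(x_{n-1},x_n,x_{n+1})=0$ is the symmetrized recurrence. To write down its first integral we use the linear function
$$\ell(t)=2a(t)-b(t)=A-\gamma+2\beta+(2C+\delta-B)t$$
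and the quadratic $Q=Q_1+Q_3$. Expanding, we have $Q(t)=k_0+k_1t+k_2t^2$ with
$$k_0=\alpha(B-\delta)-\beta(A-\gamma),\qquad k_1=2(D\alpha-C\beta),\qquad k_2=C(B-\delta)-D(A-\gamma).$$
Two identities follow directly from these formulas:
$$S(x,y,z)-S(y,x,z)=(x-y)\,\ell(z),\tag{5.1}$$
$$\tau k_0=sk_1+rk_2.\tag{5.2}$$

Suppose that $Q\not\equiv0$, and fix a real number $o$ with $Q(o)\ne0$. We define
$$E(x,y,z)=\frac{(z-x)\,\ell(y)\,S(x,y,z)}{Q(x)Q(y)Q(z)},\qquad H(x,y)=E(o,y,x)+E(o,o,y).$$
The function $H$ is continuous wherever $Q(x)Q(y)\ne0$.

**Lemma 5.1.** *We have $H(y,z)-H(x,y)=E(x,y,z)$ identically in $x,y,z$.*

*Proof.* After clearing denominators, this is a polynomial identity in $x,y,z,o$ and the eight coefficients. It therefore suffices to prove it for generic coefficients. In particular, we may assume that $\ell$ has degree one and that its zero $\zeta$ satisfies $Q(\zeta)\ne0$. (This condition is not empty. If $\beta=C=1$ and the other coefficients vanish, then $\ell=2+2t$ and $Q=-2t$.)

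Fix a generic $y$, and consider the quadratic
$$P(x)=(x-\zeta)\,S(x,y,\zeta)=h_0+h_1x+h_2x^2.$$
Write $S(x,y,\zeta)=ux+v$, with $u=\tau\zeta+s$ and $v=s\zeta-r$. Then $h_0=-v\zeta$, $h_1=v-u\zeta$ and $h_2=u$, so
$$\tau h_0-sh_1-rh_2=-v(\tau\zeta+s)+u(s\zeta-r)=0.\tag{5.3}$$
For any two quadratics we have
$$\frac{P(z)Q(x)-P(x)Q(z)}{z-x}=(h_2k_1-h_1k_2)\,xz+(h_2k_0-h_0k_2)(x+z)+(h_1k_0-h_0k_1).$$
We eliminate $k_0$ and $h_0$ by means of (5.2) and (5.3). The right side becomes $c\,S(x,y,z)$, where $c=(h_2k_1-h_1k_2)/\tau$. Setting $z=\zeta$ shows that $c=Q(\zeta)$. Therefore the function
$$G(x,y)=\frac{\ell(y)\,(x-\zeta)\,S(x,y,\zeta)}{Q(\zeta)\,Q(x)\,Q(y)}$$
satisfies $G(z,y)-G(x,y)=E(x,y,z)$.

By (5.1), $S(x,y,\zeta)$ is symmetric in $x$ and $y$. Since $\ell(y)$ is a constant multiple of $y-\zeta$, the function $G$ is symmetric too. It follows that $H=G-G(o,o)$, and that $H(y,z)-H(x,y)=G(z,y)-G(x,y)$. ∎

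Thus $H$ is a first integral of the symmetrized recurrence. If instead $\Phi(x,y,z)=0$, then $S(x,y,z)=-b(y)(z-x)$ by (1.2). So along a solution of (0.1),
$$H(x_n,x_{n+1})-H(x_{n-1},x_n)=-\frac{b(x_n)\,\ell(x_n)}{Q(x_{n-1})Q(x_n)Q(x_{n+1})}\,(x_{n+1}-x_{n-1})^2.\tag{5.4}$$

**Proposition 5.2.** *Suppose that a solution eventually lies in a compact interval $K\subset(0,\infty)$ on which $\ell Q\ne0$. Then $x_{n+1}-x_{n-1}\to0$.*

*Proof.* The function $H$ is bounded on $K\times K$. For large $n$, the coefficient in (5.4) has constant sign and is bounded away from zero. Summing (5.4), we find that $\sum(x_{n+1}-x_{n-1})^2<\infty$. ∎

As an example, consider the recurrence $x_{n+1}=(\alpha+x_n)/(A+x_{n-1})$ of [M]. Let $X,Y,Z$ denote three consecutive terms, each increased by $A/2$. Up to an affine change, $H$ is the Lyness integral
$$\frac{(1+X)(1+Y)\left(X+Y+\alpha-\tfrac A2+\tfrac{A^2}4\right)}{XY}.$$
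At each step it decreases by exactly $A(1+Y)(Z-X)^2/(2XYZ)$.

## §6. Convergence of Solutions

We now prove Theorem 1. In the next three lemmas, $(x_n)$ is a solution which has property (iii) of Proposition 3.1 and stays in a compact subset of $(0,\infty)$. We put $m=\liminf x_n$ and $M=\limsup x_n$, so that $[m,M]\subset I$.

Following [K], we work with *limit sequences*. These are the pointwise limits $(y_j)_{j\in\mathbf Z}$ of sequences of shifts $(x_{n_i+j})_j$ with $n_i\to\infty$. A limit sequence satisfies (0.1) and takes values in $[m,M]$. By a diagonal argument, every accumulation point of $(x_n)$ is a term of some limit sequence. We call a pair $(p,q)$ *2-periodic* if $f(p,q)=p$ and $f(q,p)=q$. Here $p=q$ is allowed.

**Lemma 6.1.** *If $a(m)<b(m)$ or $a(M)<b(M)$, then the pairs $(x_n,x_{n+1})$ accumulate at a 2-periodic pair.*

*Proof.* By inversion it suffices to treat the case $a(m)<b(m)$. Take a limit sequence with $y_3=m$. Since $y_0\ge m$, we have $f(m,y_1)\ge f(y_0,y_1)=y_2$, and so $\Phi(m,y_1,y_2)\le0$. On the other hand, $\Phi(y_1,y_2,m)=0$, so (1.3) gives
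$$\Phi(m,y_1,y_2)=a(m)(y_2-m)+\big(b(y_2)-a(m)\big)(y_1-m).$$
Both terms on the right are nonnegative, and $b(y_2)\ge b(m)>a(m)$. We conclude that $y_1=m$ and $\Phi(m,m,y_2)=0$, which means that $y_2=g(m)$.

The same argument, applied to the term $y_1=m$, gives $y_{-1}=m$ and $y_0=g(m)$. Thus the pair $(m,g(m))$ is 2-periodic. ∎

**Lemma 6.2.** *If $a(m)\ge b(m)$ and $a(M)\ge b(M)$, then the pairs $(x_n,x_{n+1})$ accumulate at a 2-periodic pair.*

*Proof.* Since $a-b$ is affine, we have $\ell=2a-b\ge b>0$ on $[m,M]$.

The image of $[m,M]^2$ under $f$ is connected and contains $m$ and $M$. So each $t\in[m,M]$ has the form $f(x,y)$ with $x,y\in I$. By Lemma 1.1, $Q_3(t)$ is either zero or has the sign which $Q_1$ has on $I$. Thus $|Q|\ge|Q_1|>0$ on $[m,M]$.

We apply Proposition 5.2 to a slightly larger interval and obtain $x_{n+1}-x_{n-1}\to0$. So every accumulation point of the pairs $(x_n,x_{n+1})$ is 2-periodic. ∎

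**Lemma 6.3.** *Every 2-periodic pair in $I\times I$ has the form $(e,e)$, and it is an attracting fixed point of the map $(x,y)\mapsto(y,f(x,y))$.*

*Proof.* Suppose that $(p,q)$ is 2-periodic with $p<q$. Since $\Phi(q,p,q)=0$, identity (1.1) gives $\Phi(q,q,p)=a(q)(p-q)\le0$. Since $f(q,q)\le f(p,q)=p$, we also have $\Phi(q,q,p)\ge0$. Hence $a(q)=0$ and $f(q,q)=f(p,q)$.

The first equality means that $A=\beta=C=\delta=0$, and so $Q_2(t)=(D\alpha-B\gamma)t$. The second means that $Q_2(q)=0$. Together they give $Q_2\equiv0$, contrary to (iii). So the pair is $(e,e)$, with $f(e,e)=e$.

The eigenvalues at this fixed point are the roots of $\lambda^2-f_y\lambda-f_x$. At $(e,e)$ the logarithmic derivatives of Lemma 1.2 are just $f_x$ and $f_y$. Thus $-1<f_x\le0$ and $|f_y|\le1$. If $f_x=0$, then $Q_2(e)=0$, and the strict form of Lemma 1.2 gives $|f_y|<1$. In every case $|f_y|<1-f_x<2$. This is the condition for both roots to lie in the open unit disk. ∎

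*Proof of Theorem 1.* We apply Proposition 3.1. In case (i) there is nothing to prove, and case (ii) is covered by Proposition 2.1. In case (iii), by Proposition 4.2, we may assume that the solution stays in a compact subset of $(0,\infty)$. By Lemmas 6.1–6.3, the pairs $(x_n,x_{n+1})$ accumulate at an attracting fixed point, and so they converge to it. ∎

## §7. Limits and Parameter Regions

*Proof of Theorem 2.* Let $F(x,y)=U-xV$, as in (2.1). We have
$$F(p,q)-F(q,p)=(p-q)\big[\gamma-A-\beta-C(p+q)-Dpq\big],$$
$$qF(p,q)-pF(q,p)=(q-p)\big[\alpha+\beta(p+q)-(B-C-\delta)pq\big].$$
If $p$ and $q$ are finite, we pass to the limit in $\Phi(x_{n-1},x_n,x_{n+1})=0$ and obtain $F(p,q)=F(q,p)=0$. When $p\ne q$, this gives (0.4), and in particular $\gamma\ge A+\beta$.

Next suppose that exactly one of the limits is infinite. After a shift of the index, we have $p<q=\infty$. We divide the equation $\Phi(x_{2n},x_{2n+1},x_{2n+2})=0$ by $x_{2n+1}$ and pass to the limit to obtain
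$$(\delta-B)p=Dp^2-\beta.\tag{7.1}$$
There are infinitely many $n$ with $x_{2n+1}>x_{2n-1}\ge x_{2n}$. For these we put $x=x_{2n-1}$ and $y=x_{2n}$. The inequality $F(x,y)>0$ gives
$$\frac{\alpha+\beta y}{x}+\gamma-A+(\delta-B)y>(C+Dy)x\ge Dy^2.$$
In the limit, $\gamma-A+(\delta-B)p\ge Dp^2$. By (7.1), we again have $\gamma\ge A+\beta$.

Thus $p\ne q$ always implies $\gamma\ge A+\beta$. By inversion it also implies $B\ge C+\delta$. This proves (i).

If $x_n\to0$, then $\alpha=-\Phi(0,0,0)=0$, and $V(x_{n-1},x_n)\to A$. If we had $\beta+\gamma>A$, then we would have $x_{n+1}\ge\min\{x_{n-1},x_n\}$ for all large $n$, which is impossible. This proves (ii), and (iii) follows by inversion. ∎

*Proof of Theorem 3.* Here $\beta=B=0$. By Theorem 2(i), the limits $p$ and $q$ can differ only if $C=\delta=0$ and $\gamma\ge A$. If they are also finite, then (0.4) gives $\alpha=0$. This proves the first two statements.

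Each of the four recurrences satisfies (0.3). The first has $\gamma<A$, and the other three have $C+\delta>0$. So every solution has a limit in $[0,\infty]$. The limit is not $0$, since $\alpha>0$. It is not $\infty$, since $D>0$ for the first three recurrences, and $\delta=c<1=C$ for the last. So the limit is a positive root of
$$t^3+t-c,\qquad t^3-ct^2-1,\qquad c't^3+t^2-t-c,\qquad(1-c)t^2-1,$$
respectively. By Descartes' rule, each of these polynomials has exactly one positive root. ∎

Finally, we state the result for the interior of the parameter space.

**Corollary 7.1.** *Suppose that all eight coefficients are positive. Then (0.1) has at most one cycle of minimal period two, and every solution converges to this cycle or to a positive equilibrium. If $\gamma\le A+\beta$ or $B\le C+\delta$, then every solution converges to a positive equilibrium.*

*Proof.* The values of $f$ lie between the least and the greatest of $\alpha/A$, $\beta/B$, $\gamma/C$, $\delta/D$. So $p$ and $q$ are positive and finite. If $p\ne q$, then (0.4) shows that $\gamma>A+\beta$ and $B>C+\delta$. In this case (0.4) is a linear system for $p+q$ and $pq$ whose determinant is, up to sign, $C(B-C-\delta)+D\beta>0$. It therefore determines the set $\{p,q\}$. ∎
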